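\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQt}{\int_{Q_t}}
\newcommand{\mus}{\mu_\sigma}
\newcommand{\rhos}{\rho_\sigma}
\newcommand{\xis}{\xi_\sigma}
\newcommand{\us}{u_\sigma}
\newcommand{\as}{a_\sigma}
\newcommand{\bs}{b_\sigma}
\newcommand{\ks}{\kappa_\sigma}
\newcommand{\muzs}{\mu_{0\sigma}}
\newcommand{\rhozs}{\rho_{0\sigma}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\aand}{\quad\text{and}\quad}
\DeclareMathOperator{\Div}{div}

\title{\bf A short proof of the vanishing diffusion limit
for a nonstandard phase field system}
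\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Podio-Guidugli's model of phase segregation (Ric.\ Mat.\ 2006) leads to two
coupled parabolic equations for a chemical potential and an order parameter.
Colli, Gilardi, Krej\v{c}\'{\i}, and Sprekels (Evol.\ Equ.\ Control Theory 2014)
showed that, when the diffusion coefficient of the order parameter goes to zero,
the solutions converge along subsequences to a solution of a PDE--ODE system.
We give a shorter and more elementary proof of their theorem, with the same
nonsmooth potentials, the same nonlinear diffusivity, and the same topologies.
One test function provides all the bounds on the order parameter, and the
multivalued term is handled by Jensen's inequality, with no regularization.
Compactness is obtained at each fixed time from Rellich's theorem, and this
yields the initial conditions as well.
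\end{abstract}

\section{Introduction}

The subject of this note is the behavior, as $\sigma\searrow0$, of the problem
\begin{align}
  &\bigl(1+2g(\rho)\bigr)\dt\mu+\mu\,g'(\rho)\,\dt\rho
   -\Div\bigl(\kappa(\mu,\rho)\nabla\mu\bigr)=0, \label{I1}\\
  &\dt\rho-\sigma\Delta\rho+\xi+\pi(\rho)=\mu\,g'(\rho),
   \qquad \xi\in\beta(\rho), \label{I2}\\
  &\kappa(\mu,\rho)\nabla\mu\cdot\nu=0 \aand \partial_\nu\rho=0
   \quad\text{on }\Gamma\times(0,T), \label{I3}\\
  &\mu(0)=\muzs \aand \rho(0)=\rhozs. \label{I4}
\end{align}
The equations are posed in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^3$ is
a bounded domain with smooth boundary $\Gamma$ and outer normal~$\nu$.

The system goes back to the model of \cite{Podio} for the segregation of two
species on a lattice, in which $\rho$ is the order parameter and $\mu\ge0$ is
the chemical potential. The free energy contains a potential $f=f_1+f_2$ with
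$f_1$ convex and $f_2$ smooth, and $\beta=\partial f_1$, $\pi=f_2'$. Typical
choices of $f_1$ are the logarithmic entropy and the indicator function of
$[0,1]$, so that $\beta$ may be singular or multivalued. For $\sigma>0$,
well-posedness with $g(\rho)=\rho$ and constant $\kappa$ is due to \cite{CGPS1},
and existence with a general $\kappa(\mu,\rho)$ to \cite{CGPS2}.

The limit was studied by Colli, Gilardi, Krej\v{c}\'{\i}, and Sprekels in
\cite{CGKS1}. Their main theorem says that the solutions have weak limit points,
and that each of these solves the problem with $\sigma=0$, where \eqref{I2} is
an ordinary differential inclusion. A second theorem of that paper and the
subsequent works \cite{CGKS2,CGS} concern boundedness, uniqueness, and
regularity for the limit problem; these questions are not treated here. We know
of no proof of the convergence theorem other than the original one.

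That proof consists of five a priori estimates and a limit procedure. The order
parameter takes two of the estimates, each with its own Gronwall argument, and
the second of them is carried out formally, as if $\beta$ were a smooth
function. The Aubin--Lions--Simon theorem is then applied to $\rho$ and to
$u=(1+2g(\rho))\mu$. Strong convergence of $\mu$ is recovered from that of $u$
through a bound in $L^{10/3}(Q)$, and the limit equation is derived for regular
test functions and extended by density.

We shorten both halves of the argument. First, we test \eqref{I2} only once, by
$\dt\rho-\Delta\rho$. This function is the derivative of $\rho$ along the heat
flow, and the heat flow does not increase $\iO f_1$. The definition of the
subdifferential therefore controls the term containing $\xi$ directly
(Lemma~\ref{Jensen}). Neither an approximation of $\beta$ nor the chain rule for
subdifferentials is needed. Second, we argue at a fixed time. Since
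$1+2g(\rho)\ge1$ converges strongly there, the weak convergence of $u$ can be
divided by this factor. This one observation identifies the limit of $u$, gives
the initial conditions, and implies the strong convergence of $\mu$. Rellich's
theorem is the only strong compactness result that we use, and convergence in
$L^2(Q)$ suffices for all the nonlinear terms.

From \cite{CGKS1} we keep the energy identity for $\mu$, the use of the sign of
$\mu g''(\rho)$, and the H\"older bounds on $u$ that the statement calls for.
The two devices described above are adaptations of classical ideas. Deducing
Kato-type inequalities from Jensen's inequality for sub-Markovian operators is
the method of Brezis and Strauss \cite{BS} and of Arendt and B\'enilan
\cite{AB}; a space-time version for smooth convex functions appears in
\cite{BG}. The passage from weak convergence at every time to strong
convergence in $L^2(Q)$ by means of a gradient bound was used by Hopf
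\cite{Hopf} for the Navier--Stokes equations.

Section~\ref{Results} contains the hypotheses, the statement, and the standard
facts on which we rely. The whole proof is in Section~\ref{Analysis}.

\section{Assumptions and results}
\label{Results}

With $\Omega$ as above and $T\in(0,+\infty)$, let $Q_t:=\Omega\times(0,t)$ and
\[
  H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
  W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\Gamma\}.
\]
We identify $H$ with a subspace of $V^*$ in the usual way, and we write
$\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$ and
$\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. On the nonlinearities we assume
that
\begin{align}
  &\kappa:[0,+\infty)\times\R\to\R\text{ is continuous},\qquad
   0<\kappa_*\le\kappa\le\kappa^*<+\infty, \label{hk}\\
  &f_1:\R\to[0,+\infty]\text{ is convex, proper, and l.s.c.},\qquad
   \beta:=\partial f_1, \label{hf}\\
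  &f_2,\,g\in C^2(\R),\qquad
   \pi:=f_2',\ g,\text{ and }g'\text{ are Lipschitz continuous}, \label{hlip}\\
  &g\ge0\aand g''\le0\quad\text{on the effective domain }D(\beta). \label{hg}
\end{align}
The parameter $\sigma$ runs through an arbitrary sequence in $(0,1]$ that tends
to zero, and the initial data satisfy
\begin{equation}
  \muzs\to\mu_0\ \text{ and }\ \rhozs\to\rho_0\ \text{ weakly in }V,
  \qquad \sup_\sigma\norm{f_1(\rhozs)}_1<+\infty. \label{hdata}
\end{equation}
By a \emph{strong solution} we mean a triplet $(\mus,\rhos,\xis)$ that satisfies
\eqref{I1}--\eqref{I2} a.e.\ in $Q$, together with \eqref{I3}--\eqref{I4}, and
has the regularity
\begin{align}
  &\rhos\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),
   \qquad \xis\in L^\infty(0,T;H), \label{regrho}\\
  &\mus\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^\infty(Q),
   \qquad \mus\ge0\ \text{ a.e.\ in }Q, \label{regmu}\\
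  &\Div\bigl(\kappa(\mus,\rhos)\nabla\mus\bigr)\in L^2(Q). \label{regdiv}
\end{align}

\begin{remark}
This is the class of solutions considered in \cite[Sect.~2]{CGKS1}, and the
hypotheses made there imply \eqref{hk}--\eqref{hdata}. They also include bounds
on $\partial_\rho\kappa$ and $\partial_\rho^2\kappa$ and further conditions on
the initial data. These serve to construct strong solutions by means of
\cite{CGPS2} and play no role below. The signs in \eqref{hg} are imposed on all
of $\R$ in \cite{CGKS1}, with the comment that they matter only on $D(\beta)$.
As a nonnegative concave function on $\R$ is constant, we work with the weaker
condition \eqref{hg} throughout.
\end{remark}

Given a strong solution, we set
\[
  \as:=1+2g(\rhos),\qquad \us:=\as\mus,\qquad \ks:=\kappa(\mus,\rhos).
\]
Both $\as$ and $\mus$ lie in $H^1(0,T;H)\cap L^\infty(Q)$, hence so does $\us$.
We always use time-continuous representatives. Since $\rhos\in D(\beta)$ a.e.\
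in $Q$, we then have $\as(t)\ge1$ and $\us(t)=\as(t)\mus(t)$ a.e.\ in $\Omega$
for every $t\in[0,T]$. By the Leibniz rule, \eqref{I1} and \eqref{I3} give,
a.e.\ in $(0,T)$,
\begin{equation}
  \langle\dt\us,v\rangle+\iO\ks\nabla\mus\cdot\nabla v
  =\iO\mus\,g'(\rhos)\,\dt\rhos\,v\qquad\text{for all }v\in V. \label{var}
\end{equation}
We can now state the convergence theorem of \cite{CGKS1}.

\begin{theorem}
\label{Main}
Assume \eqref{hk}--\eqref{hdata}, and for each $\sigma$ let $(\mus,\rhos,\xis)$
be any strong solution. Then there is a quadruplet $(\mu,\rho,\xi,u)$ such that,
along a subsequence,
\begin{alignat}{2}
  \mus&\to\mu&\quad&\text{weakly star in }L^\infty(0,T;H)\cap L^2(0,T;V),
   \label{cmu}\\
  \rhos&\to\rho&&\text{weakly star in }H^1(0,T;H)\cap L^\infty(0,T;V),
   \label{crho}\\
  \xis&\to\xi&&\text{weakly in }L^2(Q), \label{cxi}\\
  \us&\to u&&\text{weakly in }W^{1,4/3}(0,T;V^*)\cap L^2(0,T;W^{1,3/2}(\Omega)).
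   \label{cu}
\end{alignat}
Every quadruplet that arises as such a limit satisfies $\mu\ge0$ a.e.\ in $Q$
and
\begin{align}
  &\langle\dt u,v\rangle+\iO\kappa(\mu,\rho)\nabla\mu\cdot\nabla v
   =\iO\mu\,g'(\rho)\,\dt\rho\,v \notag\\
  &\hspace{5.5cm}\text{for all }v\in V,\text{ a.e.\ in }(0,T), \label{L1}\\
  &u=\bigl(1+2g(\rho)\bigr)\mu\quad\text{a.e.\ in }Q, \label{L2}\\
  &\dt\rho+\xi+\pi(\rho)=\mu\,g'(\rho)\aand\xi\in\beta(\rho)
   \quad\text{a.e.\ in }Q, \label{L3}\\
  &\mu(0)=\mu_0\aand\rho(0)=\rho_0\quad\text{a.e.\ in }\Omega. \label{L4}
\end{align}
\end{theorem}

\begin{remark}
\label{Trace}
The space in \eqref{cmu} does not by itself give a meaning to $\mu(0)$. We shall
see that $t\mapsto u(t)/(1+2g(\rho(t)))$ is a representative of $\mu$ that is
weakly continuous from $[0,T]$ to $H$. Condition \eqref{L4} refers to this
representative.
\end{remark}

We close the section with the standard facts to be used. The embedding
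$V\subset L^6(\Omega)$ is continuous. By Rellich's theorem and duality, the
embeddings $V\subset L^4(\Omega)$ and $H\subset V^*$ are compact. For $v\in V$,
H\"older's inequality and the identity $\norm v_H^2=\langle v,v\rangle$ give
\begin{equation}
  \norm v_3^2\le\norm v_2\,\norm v_6
  \aand \norm v_H^2\le\norm v_{V^*}\norm v_V. \label{interp}
\end{equation}
Next, let $S_h=e^{h\Delta}$, $h\ge0$, be the heat semigroup on $\Omega$ with
Neumann boundary conditions. It is a strongly continuous semigroup of
contractions on $H$, and
\begin{equation}
  S_hv-v=\int_0^hS_\tau\Delta v\,d\tau\qquad\text{for }v\in W. \label{gen}
\end{equation}
For $h>0$ one has $(S_hv)(x)=\iO p_h(x,y)v(y)\,dy$ with a symmetric kernel
$p_h\ge0$ (see \cite[Chapters~1 and~2]{Davies}), and $\iO p_h(x,y)\,dy=1$
because $S_h1=1$. Jensen's inequality and Tonelli's theorem thus yield
\begin{equation}
  \iO f_1(S_hv)\le\iO\iO p_h(x,y)\,f_1(v(y))\,dy\,dx=\iO f_1(v)
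  \qquad\text{for }v\in H. \label{jensen}
\end{equation}
Finally, $c$ stands for positive constants, not always the same, that are
independent of $\sigma$ and~$t$.

\section{The asymptotic analysis}
\label{Analysis}

The proof of Theorem~\ref{Main} starts with the inequality that takes care of
the graph $\beta$ in the estimates.

\begin{lemma}
\label{Jensen}
Let $z\in W^{1,\infty}(0,T;H)\cap L^\infty(0,T;W)$ satisfy
$f_1(z(0))\in L^1(\Omega)$, and let $\zeta\in L^2(Q)$ satisfy
$\zeta\in\beta(z)$ a.e.\ in $Q$. Then
\[
  \iQt\zeta\,(\dt z-\Delta z)\ge-\iO f_1(z(0))
  \qquad\text{for every }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Put $z(s):=z(0)$ for $s<0$ and $F(s):=\iO f_1(z(s))$. The function $F$ is
integrable on $(0,T)$, since $0\le f_1(z)\le f_1(z(0))+\zeta\,(z-z(0))$ a.e.\
in $Q$. For $h>0$ and a.a.\ $s\in(0,T)$, the definition of the subdifferential
and \eqref{jensen} give
\[
  \iO\zeta(s)\bigl(z(s)-S_hz(s-h)\bigr)
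  \ge F(s)-\iO f_1\bigl(S_hz(s-h)\bigr)\ge F(s)-F(s-h).
\]
We divide by $h$ and integrate over $(0,t)$. As $F\ge0$, the result is
\[
  \int_0^t\!\!\iO\zeta(s)\,\frac{z(s)-S_hz(s-h)}h\,ds
  \ge\frac1h\int_{t-h}^tF(s)\,ds-F(0)\ge-F(0).
\]
By \eqref{gen}, the quotient on the left equals
\[
  S_h\,\frac{z(s)-z(s-h)}h-\frac1h\int_0^hS_\tau\Delta z(s)\,d\tau .
\]
It is therefore bounded in $L^\infty(0,T;H)$ uniformly in $h$, and for a.a.\ $s$
it tends to $\dt z(s)-\Delta z(s)$ in $H$ as $h\searrow0$. Dominated convergence
concludes the proof.
\end{proof}

\step{First a priori estimate}
When \eqref{I1} is multiplied by $2\mus$, its first two terms add up to
$\dt(\as\mus^2)$. Hence, for every $t\in[0,T]$,
\[
  \iO\as(t)\,\mus(t)^2+2\iQt\ks|\nabla\mus|^2=\iO\as(0)\,\muzs^2
  \le\norm{1+2g(\rhozs)}_2\,\norm{\muzs}_4^2\le c
\]
by \eqref{hlip} and \eqref{hdata}. Since $\as\ge1$ and $\ks\ge\kappa_*$, we get
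\begin{equation}
  \sup_{t\in[0,T]}\norm{\mus(t)}_H+\norm{\mus}_{L^2(0,T;V)}\le c. \label{E1}
\end{equation}

\step{Second a priori estimate}
Write \eqref{I2} as
\begin{equation}
  \dt\rhos-\sigma\Delta\rhos+\xis=\bs,\qquad
  \text{where }\ \bs:=\mus\,g'(\rhos)-\pi(\rhos). \label{eqb}
\end{equation}
By \eqref{hlip} and \eqref{regrho}--\eqref{regmu}, we have $\bs\in L^2(0,T;V)$
and $|\bs|\le c\,(1+\mus+|\rhos|)$. Moreover, $\mus\,g''(\rhos)\le0$ by
\eqref{hg}, whence
\begin{align*}
  \nabla\bs\cdot\nabla\rhos
  &=g'(\rhos)\nabla\mus\cdot\nabla\rhos
   +\bigl(\mus\,g''(\rhos)-\pi'(\rhos)\bigr)|\nabla\rhos|^2\\
  &\le c\,\bigl(|\nabla\mus|^2+|\nabla\rhos|^2\bigr).
\end{align*}
We multiply \eqref{eqb} by $\dt\rhos-\Delta\rhos\in L^2(Q)$ and integrate over
$Q_t$. Applying Lemma~\ref{Jensen} to the term with $\xis$ and integrating by
parts in the others, as \eqref{regrho} allows, we find
\begin{align*}
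  &\iQt\bigl(|\dt\rhos|^2+\sigma|\Delta\rhos|^2\bigr)
   +\frac{1+\sigma}2\,\norm{\nabla\rhos(t)}_2^2\\
  &\qquad\le\frac{1+\sigma}2\,\norm{\nabla\rhozs}_2^2+\iO f_1(\rhozs)
   +\iQt\bigl(\bs\,\dt\rhos+\nabla\bs\cdot\nabla\rhos\bigr).
\end{align*}
To this we add
$\frac12\norm{\rhos(t)}_2^2=\frac12\norm{\rhozs}_2^2+\iQt\rhos\,\dt\rhos$, and
we use $(\bs+\rhos)\dt\rhos\le\frac12|\dt\rhos|^2+\frac12|\bs+\rhos|^2$. In view
of \eqref{hdata} and of the two bounds involving $\bs$, we arrive at
\[
  \iQt\Bigl(\frac12|\dt\rhos|^2+\sigma|\Delta\rhos|^2\Bigr)
  +\frac12\norm{\rhos(t)}_V^2
  \le c+c\int_0^t\bigl(\norm{\mus(s)}_V^2+\norm{\rhos(s)}_V^2\bigr)\,ds .
\]
Now \eqref{E1} and Gronwall's lemma imply
\begin{equation}
  \sup_{t\in[0,T]}\norm{\rhos(t)}_V+\norm{\dt\rhos}_{L^2(Q)}
  +\sigma^{1/2}\norm{\Delta\rhos}_{L^2(Q)}\le c. \label{E2}
\end{equation}

\step{Weak compactness}
The remaining bounds are read off from \eqref{E1} and \eqref{E2}. By
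\eqref{eqb}, $\xis$ is bounded in $L^2(Q)$. Since
$\nabla\us=\as\nabla\mus+\mus\nabla\as$ and $V\subset L^6(\Omega)$, H\"older's
inequality and \eqref{interp} give, a.e.\ in $(0,T)$,
\begin{align*}
  \norm{\us}_{W^{1,3/2}(\Omega)}
   &\le c\,\norm{\as}_V\norm{\mus}_V\le c\,\norm{\mus}_V,\\
  \norm{\mus\,g'(\rhos)\,\dt\rhos}_{6/5}
   &\le c\,\norm{\mus}_3\norm{\dt\rhos}_2
   \le c\,\norm{\mus}_V^{1/2}\norm{\dt\rhos}_2 .
\end{align*}
The last two factors are bounded in $L^4(0,T)$ and $L^2(0,T)$, respectively.
Thus,
\begin{equation}
  \norm{\us}_{L^2(0,T;W^{1,3/2}(\Omega))}
  +\norm{\mus\,g'(\rhos)\,\dt\rhos}_{L^{4/3}(0,T;L^{6/5}(\Omega))}\le c.
  \label{E3}
\end{equation}
As $L^{6/5}(\Omega)\subset V^*$, it follows from \eqref{var} that $\us$ is
bounded in $W^{1,4/3}(0,T;V^*)$. Consequently, \eqref{cmu}--\eqref{cu} hold
along a subsequence. From now on, we consider \emph{any} subsequence with this
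property.

\step{Convergence at every time}
Fix $t\in[0,T]$. Evaluation at $t$ is a bounded linear map from $H^1(0,T;H)$ to
$H$ and from $W^{1,4/3}(0,T;V^*)$ to $V^*$. Hence $\rhos(t)\to\rho(t)$ weakly in
$H$ and $\us(t)\to u(t)$ weakly in $V^*$. By \eqref{E2} and Rellich's theorem,
\[
  \rhos(t)\to\rho(t)\aand\as(t)\to a(t):=1+2g(\rho(t))
  \quad\text{strongly in }L^4(\Omega),
\]
and in particular $a(t)\ge1$. The sequence $\mus(t)$ is bounded in $H$ by
\eqref{E1}. If one of its subsequences converges weakly to $m\in H$, then along
that subsequence
\[
  \langle u(t),v\rangle=\lim\iO\mus(t)\,\as(t)\,v=\iO m\,a(t)\,v
  \qquad\text{for all }v\in V,
\]
because $\as(t)v\to a(t)v$ strongly in $H$. So $u(t)$ is the function $a(t)m$,
and $m=u(t)/a(t)$ does not depend on the subsequence. Therefore,
\begin{equation}
  \mus(t)\to u(t)/a(t)\quad\text{weakly in $H$, hence strongly in $V^*$,
  for every }t\in[0,T]. \label{point}
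\end{equation}

By dominated convergence, $\rhos\to\rho$ in $L^2(Q)$ and $\mus\to u/a$ in
$L^2(0,T;V^*)$. Comparing with \eqref{cmu}, we obtain \eqref{L2}, and
\eqref{interp} shows that
\[
  \norm{\mus-\mu}_{L^2(Q)}^2
  \le\norm{\mus-\mu}_{L^2(0,T;V^*)}\,\norm{\mus-\mu}_{L^2(0,T;V)}\to0 .
\]
We choose the representative $\mu(t):=u(t)/a(t)$ for all $t\in[0,T]$. Then the
above convergences at $t=0$ and \eqref{hdata} give \eqref{L4}. This
representative is weakly continuous, as announced in Remark~\ref{Trace}. Indeed,
$\norm{\mu(t)}_H+\norm{\rho(t)}_V\le c$ for all $t$ by weak lower
semicontinuity, while $\rho\in C^0([0,T];H)$ and $u\in C^0([0,T];V^*)$. So, if
$t_n\to t$, the proof of \eqref{point} applies with $(\mu,\rho,u)(t_n)$ in place
of $(\mus,\rhos,\us)(t)$.

\step{Passage to the limit}
We have shown that $\mus\to\mu$ and $\rhos\to\rho$ strongly in $L^2(Q)$. Passing
to a further subsequence, which does not change the limit, we may assume that
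they converge a.e.\ in $Q$ as well. In particular, $\mu\ge0$. Since $g'$ is
bounded and continuous and $\pi$ is Lipschitz continuous,
\begin{equation}
  \mus\,g'(\rhos)\to\mu\,g'(\rho)\aand\pi(\rhos)\to\pi(\rho)
  \quad\text{strongly in }L^2(Q). \label{strong}
\end{equation}
Moreover, $\sigma\Delta\rhos\to0$ in $L^2(Q)$ by \eqref{E2}. Thus, \eqref{eqb}
turns into the equation in \eqref{L3}.

For the inclusion, take $r\in\R$ with $f_1(r)<+\infty$ and a measurable set
$E\subset Q$. By Fatou's lemma, the lower semicontinuity of $f_1$, and
\eqref{cxi},
\[
  \int_E\bigl(f_1(\rho)+\xi\,(r-\rho)\bigr)
  \le\liminf_{\sigma\searrow0}\int_E\bigl(f_1(\rhos)+\xis\,(r-\rhos)\bigr)
  \le\int_Ef_1(r).
\]
Hence $f_1(\rho)+\xi\,(r-\rho)\le f_1(r)$ a.e.\ in $Q$. The exceptional set can
be chosen independently of $r$, because the graph of $f_1$ in $\R^2$ has a
countable dense subset. This means that $\xi\in\beta(\rho)$ a.e.\ in~$Q$.

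It remains to prove \eqref{L1}. For $v\in L^4(0,T;V)$, \eqref{var} gives
\[
  \int_0^T\langle\dt\us,v\rangle\,dt+\int_Q\nabla\mus\cdot(\ks\nabla v)
  =\int_Q\mus\,g'(\rhos)\,\dt\rhos\,v .
\]
The first term converges by \eqref{cu}. The second converges by \eqref{cmu},
since $\ks\nabla v\to\kappa(\mu,\rho)\nabla v$ strongly in $L^2(Q)^3$ by
\eqref{hk} and dominated convergence. Finally, \eqref{strong} and \eqref{crho}
show that $\mus\,g'(\rhos)\,\dt\rhos\to\mu\,g'(\rho)\,\dt\rho$ weakly in
$L^1(Q)$. By \eqref{E3}, this weak convergence also holds in the reflexive space
$L^{4/3}(0,T;L^{6/5}(\Omega))$, whose dual contains $v$. In the limit we obtain
\eqref{L1} as an identity in $L^{4/3}(0,T;V^*)$, hence in $V^*$ at almost every
time. Theorem~\ref{Main} is proved. \qed

\end{document}
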